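\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Dt}{\mathrm{D}_t}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Unconditionally Stable Semi-Implicit Schemes with Constant
Coefficients: Compressible Flow over Steep Terrain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper constructs second order semi-implicit schemes for the nonlinear
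compressible Euler equations that are energy stable for every time step,
although they invert only Helmholtz operators with constant coefficients.
No iteration is needed, and no smallness is assumed of the terrain slope, the
temperature contrast, or the wind. Existing constant-coefficient schemes in
weather prediction lose stability over steep terrain, and their analysis is
confined to linearizations about a state of rest. The construction factors the
equations into a constant differential operator and pointwise matrices, and
then adds a small auxiliary field that removes the variable coefficients from
the implicit system. Steady states are preserved exactly. For linear problems
each step is a contraction, and the error bound does not contain the acoustic
operator. A numerical range argument shows that the order and the error
constant of the undamped scheme are optimal among stable implicit-explicit
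multistep methods.
\end{abstract}

%
\section{Introduction}\label{sec:intro}
In a compressible atmosphere, sound waves limit an explicit scheme to time
steps far below the time scale of the weather. A fully implicit scheme removes
the limit, but every step then requires a large solve whose coefficients
depend on the terrain and on the flow. Many forecast models take a middle
path. They treat implicitly only the waves of a flat, horizontally uniform
reference atmosphere, and they treat everything else explicitly. The implicit
problem is then separable, and fast transforms solve it directly.

The difficulty is that the explicit remainder is itself stiff. It contains the
departure of the sound speed from its reference value, as well as all the
metric terms due to the terrain. As grids are refined they resolve steeper
slopes, and the known schemes of this type become unstable. This raises the
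question addressed here: \emph{is the loss of stability inherent in the use of
constant coefficients?} We show that it is not.

\subsection{The problem and the main result}
We consider a dry ideal gas with velocity $u$, pressure $p$, and potential
temperature $\theta$:
\begin{equation}\label{Euler}
 \rho\,\Dt u=-\nabla p-\rho g\,\mathbf e_3-\rho f\times u,\qquad
 \Dt p=-\chi\,p\dv u,\qquad \Dt\theta=0 .
\end{equation}
Here $\Dt=\partial_t+u\cdot\nabla$, $f$ is the Coriolis vector, and the
density is $\rho=A\,p^{1/\chi}/\theta$, with constants $A>0$ and $\chi>1$. The
domain is horizontally periodic and lies between a smooth terrain and a rigid
lid, both impermeable. It is mapped to a flat box, which is discretized by a
collocated tensor product grid.

The natural measure of stability is the \emph{available energy} relative to a
stably stratified state of rest. In \S\ref{subsec:euler} we introduce
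variables $q$ in which this energy equals $\frac12\|q\|^2$, and we discretize
\eqref{Euler} in those variables. The coefficients are cut off outside a
compact range of physical states, which may be as large as desired. Let $k$
denote the time step.

\begin{theorem}[Main result]\label{thm:main}
Fix a terrain of any slope, a stably stratified state of rest, and a compact
range of states. On every grid there is a time stepping scheme for the
semi-discrete form of \eqref{Euler} with the following properties.
\begin{enumerate}[(a)]
\item A step consists of pointwise algebra, applications of the discrete
gradient of the flat box and its adjoint, and six uncoupled scalar Helmholtz
problems with constant coefficients.
\item $\|q^n\|^2\le2\|q^0\|^2$ for all $k>0$, all $n$, and all initial data.
\item For every $k$, the fixed points of the scheme correspond exactly to the
steady states of the semi-discrete equations.
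\item The scheme is second order accurate in time.
\end{enumerate}
\end{theorem}

The energy bound is supplemented by two linear results. When the coefficients
are prescribed functions of space and time, every step is a linear contraction
(Theorem~\ref{thm:stab}). Moreover, the second order error bound then holds
with a constant in which the acoustic operator does not appear
(Corollary~\ref{cor:fast}). Hence slow solutions are computed accurately at
any acoustic Courant number.

\subsection{Other equations covered by the theory}\label{subsec:other}
The construction applies to any system of the form
\begin{equation}\label{Ports}
 q_t=Q^TJ\,Q\,q,\qquad Q=Q(t,q),
\end{equation}
in which $J$ is a fixed dissipative operator and $Q$ acts pointwise in space.
The basic choice for $J$ is the skew-adjoint operator
$J_0(F,\pi)=(-\nabla\pi,-\dv F)$. Two examples are:
\begin{enumerate}[(i)]
\item Acoustics in a heterogeneous medium. Here $J=J_0$, and $Q$ is a square
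matrix that contains the material parameters and the metric.
\item Symmetric hyperbolic systems in skew form,
$q_t+\frac12\sum_i\big(A_i\partial_iq+\partial_i(A_iq)\big)=0$ with
$A_i=A_i^T$. Here $J$ is one copy of $J_0$ per component, and $Q$ maps $q$ to
$F_i=\frac12A_iq$ and $\pi=q$.
\end{enumerate}
In (ii), $Q$ has more rows than columns. This freedom is what allows
advection to be included.

\subsection{Earlier results and their relation to this work}
The semi-implicit method goes back to Robert, Henderson and Turnbull
\cite{RHT}, and was extended to the compressible equations in \cite{TRL}. Its
stability has been studied by linearizing about a resting atmosphere whose
temperature $\bar T$ differs from the reference temperature $T^*$.
\begin{itemize}
\item For the hydrostatic equations and isothermal profiles, the leapfrog
version requires $\bar T\le2T^*$ \cite{SHB}. This was extended to other
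profiles in \cite{CBS}. The two-time-level version requires $\bar T\le T^*$
\cite{ST}.
\item For the compressible equations, B\'enard \cite{Benard03} found that
vertical sound waves in a mass coordinate impose the opposite inequalities,
$\bar T\ge T^*/2$ and $\bar T\ge T^*$. He also noted that the classical scheme
has no stability proof under real atmospheric conditions. The use of two
reference temperatures enlarges the stable range \cite{Benard04}.
\item Terrain was included in \cite{BMS} through a uniform slope. Steep slopes
remain a recognized weakness of the method. They have led both to changes of
the prognostic variables \cite{Arome} and to the study of variable-coefficient
solvers \cite{BAB}.
\end{itemize}
We know of no earlier constant-coefficient scheme with the properties stated
above for arbitrary terrain.

For parabolic problems, stabilization by a dominant constant-coefficient
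operator is classical \cite{DD}. Rosales, Seibold, Shirokoff and Zhou
\cite{RSSZ} obtained unconditionally stable multistep schemes up to order
five, assuming a symmetric negative definite implicit part. Waves violate this
assumption. We do, however, use their reduction of a non-commuting splitting
to a scalar problem via a numerical range, in \S\ref{subsec:optimal}. Scalar
auxiliary variables \cite{SXY} also give energy bounds with
constant-coefficient solves. They rescale the explicit terms by one global
factor, which does not by itself make the step a contraction for a linear
problem.

Several ingredients of our construction are known from other settings.
Completing a contraction to a co-isometry is a standard dilation
\cite{Halmos}. Representing a variable medium by a uniform one with local
storage elements is the idea behind the stubs of transmission line methods
\cite{Johns}. The available energy is that of Andrews \cite{Andrews}, and
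weighting by $\sqrt\rho$ is a standard way to make advection skew-symmetric
\cite{Morinishi}.

The remaining sections proceed as follows. Section~\ref{sec:prelim} fixes the
setting. In \S\ref{sec:scheme} we define the schemes and prove their
stability, and in \S\ref{sec:accuracy} we study their accuracy and its limits.
Section~\ref{sec:examples} treats sound waves over a slope, and then proves
Theorem~\ref{thm:main}. A thermodynamic calculation is deferred to
Appendix~\ref{app:thermo}.

%
\section{Mathematical setting}\label{sec:prelim}
We work with \eqref{Ports} after spatial discretization. Thus $q$ lies in a
finite dimensional real inner product space $\mathcal H$, and $Q$ maps
$\mathcal H$ to a second such space $\mathcal W$. A superscript $T$ denotes
the adjoint. The operator $J$ on $\mathcal W$ is \emph{dissipative}:
\[
 \ip{Jw}{w}\le0\qquad\text{for all }w\in\mathcal W .
\]
No bound on $\|J\|$ is assumed. Along solutions of \eqref{Ports}, $\|q\|$ does
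not increase.

\begin{definition}(Unconditional stability)
A scheme for \eqref{Ports} is unconditionally stable if
$\|q^n\|\le K_0\|q^0\|$ for all $k>0$, all $n$, and all $q^0$, with a constant
$K_0$ that does not depend on $J$ or on the dimension.
\end{definition}

The implicit solve will involve only $J$ and a fixed symmetric positive
definite operator $P$ on $\mathcal W$, the \emph{reference medium}. The one
requirement on $P$ is that
\begin{equation}\label{Dominance}
 Q(t,q)\,Q(t,q)^T\le P\qquad\text{for all }t,q .
\end{equation}
None of $J$, $P$, and $QQ^T$ are assumed to commute. Given a parameter
$\gamma\ge0$, condition \eqref{Dominance} lets us choose an operator
$C=C(t,q)$ on $\mathcal W$ such that
\begin{equation}\label{Completion}
 QQ^T+\frac1{1+\gamma}\,CC^T=P .
\end{equation}
One choice is $C=\sqrt{1+\gamma}\,(P-QQ^T)^{1/2}$. If $Q$ and $P$ act
pointwise, then so does this $C$.

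%
\section{The new schemes and their stability}\label{sec:scheme}
\subsection{Definition of the schemes}
The midpoint rule for \eqref{Ports}, with frozen $Q$, requires the inversion
of $I-\frac k2QQ^TJ$. We add an unknown $e^n\in\mathcal W$ whose role is to
supply the difference between $QQ^T$ and $P$.

\begin{definition}(New schemes)\label{def:scheme}
Let $t_n=nk$ and $q_*^n=\frac32q^n-\frac12q^{n-1}$, with $q_*^0=q^0$. Let
$Q_n$ and $C_n$ be the values of $Q$ and $C$ at $(t_{n+1/2},q_*^n)$. The step
from $(q^n,e^n)$ to $(q^{n+1},e^{n+1})$ is given by
\begin{align}
 q^{n+1}-q^n&=k\,Q_n^TJw^n,\label{S1}\\
 e^{n+1}+e^n+\gamma\,(e^{n+1}-e^n)&=k\,C_n^TJw^n,\label{S2}\\
 w^n&=Q_n\frac{q^{n+1}+q^n}2+C_n\frac{e^{n+1}-e^n}2 .\label{S3}
\end{align}
The starting value is $e^0=\frac k2E_0$, where $E_0$ is the value of
$C^TJQq$ at $(0,q^0)$. If this vector is longer than $q^0$, it is scaled down
to length $\|q^0\|$.
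\end{definition}

Note that sums and differences exchange roles between $q$ and $e$. For a
smooth solution, \eqref{S2} makes $e^n$ of size $k$, and so the last term in
\eqref{S3} is of size $k^2$.

To carry out a step, solve \eqref{S1} for $q^{n+1}$, and write \eqref{S2} as
\begin{equation}\label{Eupdate}
 e^{n+1}-e^n=\frac{k\,C_n^TJw^n-2e^n}{1+\gamma}.
\end{equation}
Substituting both into \eqref{S3} and using \eqref{Completion} gives
\begin{equation}\label{Solve}
 \Big(I-\frac k2\,PJ\Big)w^n=Q_nq^n-\frac1{1+\gamma}\,C_ne^n .
\end{equation}
\emph{The variable coefficients have cancelled from the left-hand side.} The
operator there is invertible, because $w=\frac k2PJw$ implies
$\ip{P^{-1}w}{w}=\frac k2\ip{Jw}{w}\le0$. Once $w^n$ is known, \eqref{S1} and
\eqref{Eupdate} are explicit. For given $Q_n$ and $C_n$ the step is therefore
a linear map of the pair $y=(q,e)$, which we call $S_n$. We use the norm
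$\|y\|^2=\|q\|^2+\|e\|^2$.

\subsection{The energy identity and unconditional stability}
\begin{theorem}[Unconditional stability]\label{thm:stab}
For any $Q_n$ and $C_n$ that satisfy \eqref{Completion}, and any $k>0$,
\begin{equation}\label{Energy}
 \|y^{n+1}\|^2-\|y^n\|^2+\gamma\,\|e^{n+1}-e^n\|^2=2k\,\ip{Jw^n}{w^n}\le0 .
\end{equation}
Hence $\|S_n\|\le1$, and the scheme in Definition~\ref{def:scheme} satisfies
$\|q^n\|^2\le2\|q^0\|^2$. If $J$ is skew-adjoint and $\gamma=0$, then
$\|y^n\|$ is conserved.
\end{theorem}
\begin{proof}
Take the inner product of \eqref{S1} with $q^{n+1}+q^n$, and that of
\eqref{S2} with $e^{n+1}-e^n$. The left-hand sides add up to the left-hand
side of \eqref{Energy}. The right-hand sides add up to
\[
 k\,\ip{Jw^n}{Q_n(q^{n+1}+q^n)+C_n(e^{n+1}-e^n)},
\]
which equals $2k\ip{Jw^n}{w^n}$ by \eqref{S3}. Finally, $\|e^0\|\le\|q^0\|$.
\end{proof}

The energy in \eqref{Energy} does not involve $Q_n$. This is why the
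coefficients may change arbitrarily from step to step, and in particular why
they may depend on the solution.

\begin{proposition}(Steady states)\label{prop:steady}
Let $Q$ and $C$ be independent of $t$. A constant sequence $(q,e)$ satisfies
\eqref{S1}--\eqref{S3} if and only if $Q^TJQq=0$ and $e=\frac k2C^TJQq$.
\end{proposition}
\begin{proof}
For a constant sequence, \eqref{S3} reads $w=Qq$. The two conditions are then
\eqref{S1} and \eqref{S2}.
\end{proof}

\begin{remark}\label{rem:classical}
Suppose that $Q$ and $C$ are constant and that $Q$ is invertible. Then
$v=Q^{-T}q$ satisfies $v_t=JHv$ with $H=QQ^T$. For $\gamma=0$, adding two
consecutive steps eliminates $e$ and gives
\begin{equation}\label{Leapfrog}
 \frac{v^{n+1}-v^{n-1}}{2k}=JHv^n+\frac14\,JP\,(v^{n+1}-2v^n+v^{n-1}).
\end{equation}
This is the semi-implicit leapfrog scheme with reference operator $\frac12JP$,
and \eqref{Dominance} is an operator version of $\bar T\le2T^*$. For
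$\gamma=1$ one obtains Crank--Nicolson for $JP$, combined with second order
Adams--Bashforth for $J(H-P)$.
\end{remark}

%
\section{Accuracy of the new schemes}\label{sec:accuracy}
\subsection{An error bound without the fast operator}
Throughout this subsection we normalize $P=I$. This amounts to replacing $Q$,
$C$, and $J$ by $P^{-1/2}Q$, $P^{-1/2}C$, and $P^{1/2}JP^{1/2}$, which changes
neither $q^n$ nor $e^n$. Then $\|Q\|\le1$ and $\|C\|\le\sqrt{1+\gamma}$.

We first show that defects in the equations are never multiplied by $J$.

\begin{lemma}\label{lem:defect}
Let $S$ be the step map with coefficients $Q$ and $C$. Suppose that $y=(q,e)$,
$y^+=(q^+,e^+)$, and $w$ satisfy
\begin{gather*}
 q^+-q=kQ^TJw+\tau_1,\qquad e^++e+\gamma(e^+-e)=kC^TJw+\tau_2,\\
 w=Q\Big(\frac{q^++q}2+\tau_3\Big)+C\Big(\frac{e^+-e}2+\tau_4\Big).
\end{gather*}
Then $\|y^+-Sy\|\le2(1+\gamma)\sum_i\|\tau_i\|$.
\end{lemma}
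\begin{proof}
The pairs
\begin{align*}
 \hat y&=\big(q+\tfrac12\tau_1+\tau_3,\;
              e-\tfrac12\tau_2-(1+\gamma)\tau_4\big),\\
 \hat y^+&=\big(q^+-\tfrac12\tau_1+\tau_3,\;
              e^+-\tfrac12\tau_2+(1-\gamma)\tau_4\big)
\end{align*}
satisfy \eqref{S1}--\eqref{S3} exactly, with the same $w$. Thus
$\hat y^+=S\hat y$. Since $\|S\|\le1$, we get
$\|y^+-Sy\|\le\|y^+-\hat y^+\|+\|\hat y-y\|$.
\end{proof}

Let $V=[\,Q\;\;C\,]$. We measure the nonlinearity by a constant $\Lambda$ such
that
\begin{equation}\label{Lambda}
 \big\|J\big(V(t,q_1)-V(t,q_2)\big)\big\|
 +\big\|J^T\big(V(t,q_1)-V(t,q_2)\big)\big\|
 \le\Lambda\|q_1-q_2\|
\end{equation}
for all $t,q_1,q_2$. For linear problems, $\Lambda=0$. Along a solution $q(t)$
of \eqref{Ports} define
\begin{equation}\label{Er}
 E=C^TJQq,\qquad r=\tfrac18\,Qq''+\tfrac14\,CE',
\end{equation}
where primes denote time derivatives.

\begin{theorem}[Second order convergence]\label{thm:error}
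Let $q\in C^3$ solve \eqref{Ports} on $[0,t_f]$, with $q(0)=q^0$ and
$E\in C^2$. Write $r=Q\alpha+\beta$ in any way with $\alpha\in C^1$. Let $K$
bound, on $[0,t_f]$, the norms of
\[
 q,\;q',\;q'',\;q''',\qquad E,\;E',\;E'',\qquad\alpha,\;\alpha',\qquad J\beta .
\]
Then for $0<k\le1$ and $t_n\le t_f$,
\begin{equation}\label{ErrorBound}
 \|q^n-q(t_n)\|\le K_1\Big(k^2+\big\|e^0-\tfrac k2E_0\big\|\Big),
\end{equation}
where $K_1$ depends only on $K$, $\Lambda$, $t_f$, and $\gamma$.
\end{theorem}

The last term in \eqref{ErrorBound} vanishes unless $e^0$ was scaled down. In
that case it is at most $k^2\|E_0\|^2/(16\|q^0\|)$, because $x-d\le x^2/(4d)$
for $d>0$.

\begin{proof}
The proof has three steps. We construct a comparison sequence with small
defects, estimate the effect of extrapolating the coefficients, and then sum
the errors. All constants in $O(\cdot)$ depend only on $K$, $\Lambda$, $t_f$,
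and $\gamma$.

\emph{Step 1.} Define $\tilde y^n=(\tilde q^n,\tilde e^n)$ and $\tilde w^n$ by
\[
 \tilde q^n=(q-k^2\alpha)(t_n),\qquad
 \tilde e^n=\Big(\frac k2E-\frac{\gamma k^2}4E'\Big)(t_n),\qquad
 \tilde w^n=(Qq+k^2\beta)(t_{n+1/2}).
\]
In the rest of this step, functions without an argument are evaluated on the
exact solution at $t_{n+1/2}$. Taylor expansion gives
\begin{align*}
 \tilde q^{n+1}-\tilde q^n&=kq'+O(k^3),&
 \tfrac12(\tilde q^{n+1}+\tilde q^n)&=q+\tfrac18k^2q''-k^2\alpha+O(k^3),\\
 \tilde e^{n+1}-\tilde e^n&=\tfrac12k^2E'+O(k^3),&
 \tilde e^{n+1}+\tilde e^n&=kE-\tfrac12\gamma k^2E'+O(k^3).
\end{align*}
We also have $Q^TJ\tilde w^n=q'+k^2Q^TJ\beta$ and
$C^TJ\tilde w^n=E+k^2C^TJ\beta$. Hence \eqref{S1} and \eqref{S2} hold with
defects $O(k^3)$. Since $\beta=r-Q\alpha$,
\[
 \tilde w^n=Q\big(q+\tfrac18k^2q''-k^2\alpha\big)+C\big(\tfrac14k^2E'\big).
\]
Thus \eqref{S3} holds in the form required by Lemma~\ref{lem:defect}, with
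$\tau_3,\tau_4=O(k^3)$. Let $\tilde S_n$ be the step map with these exact
coefficients, which we denote by $\tilde V$. The lemma yields
\begin{equation}\label{Local}
 \|\tilde y^{n+1}-\tilde S_n\tilde y^n\|=O(k^3).
\end{equation}

\emph{Step 2.} Apply $S_n$ and $\tilde S_n$ to the same pair $y=(q,e)$. Let
$V$ denote the coefficients of $S_n$, and set $x=(q,-e/(1+\gamma))$. The two
solutions of \eqref{Solve} are $w=BVx$ and $\tilde w=B\tilde Vx$, where
$B=(I-\frac k2J)^{-1}$. The operator $B$ is a contraction and commutes with
$J$. Therefore
\[
 V^TJw-\tilde V^TJ\tilde w
 =\big(J^T(V-\tilde V)\big)^Tw+\tilde V^TB\,J(V-\tilde V)\,x .
\]
By \eqref{S1} and \eqref{Eupdate}, $\|(S_n-\tilde S_n)y\|$ is at most $k$
times the norm of this vector. With \eqref{Lambda} we obtain
\begin{equation}\label{StepLip}
 \|S_n-\tilde S_n\|\le O(k)\,\|q_*^n-q(t_{n+1/2})\| .
\end{equation}

\emph{Step 3.} Let $\epsilon_n=\|y^n-\tilde y^n\|$. The last factor in
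\eqref{StepLip} is $O(k)$ for $n=0$. For $n\ge1$ it is at most
$\frac32\epsilon_n+\frac12\epsilon_{n-1}+O(k^2)$. Now write
\[
 y^{n+1}-\tilde y^{n+1}=S_n(y^n-\tilde y^n)+(S_n-\tilde S_n)\tilde y^n
 +(\tilde S_n\tilde y^n-\tilde y^{n+1}).
\]
Since $\|S_n\|\le1$ and $\|\tilde y^n\|=O(1)$, we find
$\epsilon_1\le\epsilon_0+O(k^2)$, and
\[
 \epsilon_{n+1}\le\epsilon_n+O(k)\,(\epsilon_n+\epsilon_{n-1})+O(k^3),
 \qquad n\ge1 .
\]
Moreover, $\epsilon_0\le\|e^0-\frac k2E_0\|+O(k^2)$. The discrete Gronwall
inequality, together with $\tilde q^n-q(t_n)=O(k^2)$, gives
\eqref{ErrorBound}.
\end{proof}

One may always take $\alpha=0$. A better choice removes the fast waves from
$K$.

\begin{corollary}\label{cor:fast}
Suppose that $\mathcal W$ splits orthogonally into a fast and a slow part,
with $J=J_f\oplus J_s$, and let $Q_f$ and $Q_s$ be the corresponding rows of
$Q$. Suppose that $Q_f$ has a right inverse $Z$ along the solution, and that
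$Q$, $C$, and $Z$ are $C^2$ in time there. Then $K$ can be expressed through
$q$, $Q$, $C$, $Z$, and $J_s$ alone, with at most three time derivatives of
$q$ and at most two applications of $J_s$. In particular, for linear problems
$J_f$ does not appear in \eqref{ErrorBound}.
\end{corollary}
\begin{proof}
Multiplying \eqref{Ports} by $Z^T$ gives
$J_fQ_fq=Z^T(q'-Q_s^TJ_sQ_sq)$. This eliminates $J_f$ from $E$, and hence from
$r=(r_f,r_s)$. Now take $\alpha=Zr_f$. Then $\beta=(0,r_s-Q_s\alpha)$, so that
$J\beta$ involves only $J_s$.
\end{proof}

\subsection{Optimality among multistep methods}\label{subsec:optimal}
It is natural to ask whether more time levels could give better accuracy. We
examine this for $v_t=JHv$, with $H$ symmetric positive definite, as in
Remark~\ref{rem:classical}. A general $\ell$-step method that is implicit in
$JP$ and explicit in $J(H-P)$ reads
\begin{equation}\label{LMM}
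 \sum_{j=0}^\ell a_jv^{n+j}
 =kJ\sum_{j=0}^\ell\big(c_jP+b_j(H-P)\big)v^{n+j},
 \qquad a_\ell\ne0,\quad b_\ell=0 .
\end{equation}
Let $a(z)$, $b(z)$, and $c(z)$ be the real polynomials with these
coefficients. We assume that $a$ has no roots in $|z|>1$, and that the method
is consistent: $a(1)=0$ and $a'(1)=b(1)=c(1)\ne0$. A \emph{growing mode} is a
nonzero complex solution $v^n=z^nv$ with $|z|>1$. Define
\[
 R_\mu(z)=\frac{c(z)+(\mu-1)\,b(z)}{a(z)} .
\]

\begin{proposition}(Numerical range criterion)\label{prop:range}
Let $0<\mu_-\le\mu_+$. The following statements are equivalent.
\begin{enumerate}[(i)]
\item There is no growing mode for any $k>0$, any dissipative $J$, and any
pair $(H,P)$ for which the numerical range of $P^{-1/2}HP^{-1/2}$ lies in
$[\mu_-,\mu_+]$.
\item The same holds with $J$ restricted to skew-adjoint operators.
\item $\re R_\mu(z)>0$ for all $|z|>1$ and all $\mu\in[\mu_-,\mu_+]$.
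\end{enumerate}
\end{proposition}
\begin{proof}
Clearly (i) implies (ii). To see that (iii) implies (i), we pass to a Rayleigh
quotient as in \cite{RSSZ}. A growing mode satisfies $a(z)v=kJw$, where
$w=(c(z)P+b(z)(H-P))v$. Normalize $\ip{v}{Pv}=1$, with the inner product
conjugate linear in its first argument. Then $\mu=\ip{v}{Hv}$ lies in
$[\mu_-,\mu_+]$, and
\[
 |a(z)|^2\re R_\mu(z)=\re\ip{a(z)v}{w}=k\re\ip{Jw}{w}\le0 .
\]
This contradicts (iii).

Now assume (ii), and suppose that $\re R_\mu$ vanishes somewhere in $|z|>1$.
Since $R_\mu$ has a pole at $z=1$, it is nonconstant and hence an open map.
Thus $R_\mu(z)=1/(i\lambda)$ for some $|z|>1$ and some real $\lambda\ne0$. On
$\R^2$ take $k=1$, $P=I$, $H=\mu I$, and $J$ skew with eigenvalues
$\pm i\lambda$. This gives a growing mode, contrary to (ii). So $\re R_\mu$
has one sign on the connected set $|z|>1$. The sign is positive, because
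$R_\mu(z)\sim\mu/(z-1)$ as $z\downarrow1$.
\end{proof}

If \eqref{LMM} has order at least two, then
\begin{equation}\label{Kappa}
 R_\mu(e^x)=\mu\big(x^{-1}+\kappa(\mu)\,x+O(x^2)\big)\qquad\text{as }x\to0 .
\end{equation}
The number $\kappa(\mu)$ is the error constant: when $H=\mu P$, a wave of
frequency $\omega$ has relative frequency error $-\kappa(\mu)k^2\omega^2$ to
leading order. Order three would require $\kappa\equiv0$. The next result
extends Dahlquist's bound $\kappa\ge\frac1{12}$ \cite{Dahlquist} to split
schemes.

\begin{theorem}[Best possible accuracy]\label{thm:barrier}
If \eqref{LMM} has order at least two and satisfies the conditions of
Proposition~\ref{prop:range}, then
\begin{equation}\label{Barrier}
 \kappa(\mu)\ge\frac1{12}+\frac14\Big(\frac{\mu_+}{\mu}-1\Big),
 \qquad\mu_-\le\mu\le\mu_+ .
\end{equation}
In particular, its order is exactly two. The scheme \eqref{Leapfrog} satisfies
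these conditions if and only if $\mu_+\le1$. When $\mu_+=1$, it attains
equality in \eqref{Barrier} for every $\mu$.
\end{theorem}
\begin{proof}
We use the variable $s=(z-1)/(z+1)$, which maps $|z|>1$ together with
$z=\infty$ onto $\re s>0$. A real rational function is \emph{positive real} if
it is analytic with nonnegative real part in $\re s>0$. We need the following
classical fact \cite{Brune}: if a positive real function has a pole at $s=0$,
then the pole is simple with residue $d>0$, and subtracting $d/s$ leaves a
positive real function.

We have $x=2s+\frac23s^3+O(s^5)$. By this fact and \eqref{Kappa}, the function
\[
 F_\mu(s)=R_\mu-\frac{\mu}{2s}=\mu\Big(2\kappa(\mu)-\frac16\Big)s+O(s^2)
\]
is positive real. The point $s=1$ corresponds to $z=\infty$, where
$R_\mu=c_\ell/a_\ell$ for every $\mu$, because $b_\ell=0$. Hence
\[
 F_\mu(1)=F_{\mu_+}(1)+\tfrac12(\mu_+-\mu)\ge\tfrac12(\mu_+-\mu).
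\]
We claim that $F_\mu'(0)\ge F_\mu(1)$. This is trivial if $F_\mu\equiv0$.
Otherwise $1/F_\mu$ is positive real and has a pole at $s=0$. Removing that
pole and evaluating at $s=1$ gives $1/F_\mu(1)\ge1/F_\mu'(0)>0$, which proves
the claim. Thus $\mu(2\kappa(\mu)-\frac16)\ge\frac12(\mu_+-\mu)$, which is
\eqref{Barrier}.

For \eqref{Leapfrog} we have $a=\frac12(z^2-1)$, $b=z$, and
$c=\frac14(z+1)^2$. Therefore $R_\mu=\frac{\mu}{2s}+\frac12(1-\mu)s$, and the
last two assertions follow.
\end{proof}

%
\section{Two applications}\label{sec:examples}
In both applications the physical domain is the image of a flat, horizontally
periodic box under a smooth diffeomorphism $x=X(\xi)$. We write
$M=\partial X/\partial\xi$ and $m=\det M>0$, so that
\begin{equation}\label{Metric}
 \nabla=M^{-T}\nabla_\xi,\qquad \dv u=m^{-1}\dv_\xi(mU),\qquad U=M^{-1}u .
\end{equation}
The boundary condition states that the vertical component of $U$ vanishes at
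the top and bottom of the box.

All fields are stored at the same nodes, and inner products are given by a
tensor product quadrature with positive weights. Let $D$ be a discrete
gradient on the box, for instance Fourier differentiation in the horizontal
and a summation-by-parts formula in the vertical. Then $-D^T$ is a discrete
divergence that imposes zero normal flux weakly. The operator
\[
 J_0(F,\pi)=(-D\pi,\;D^TF)
\]
is skew-adjoint and does not depend on the terrain. Let $P_F$ be a constant
positive diagonal matrix, and let $P_\pi>0$ be a number. For $J=J_0$ and
$P=\diag(P_F,P_\pi)$, equation \eqref{Solve} with right-hand side $(h_1,h_2)$
reduces to
\begin{equation}\label{Helmholtz}
 \Big(I+\frac{k^2}4P_\pi D^TP_FD\Big)\pi=h_2+\frac k2P_\pi D^Th_1,\qquad
 F=h_1-\frac k2P_FD\pi .
\end{equation}
This is a separable Helmholtz problem with constant coefficients.

\subsection{A linear example: sound waves over a slope}
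Consider $u_t=-\nabla p$ and $p_t=-\dv u$ in a vertical plane, with
$x_1=\xi_1$ and $x_3=\xi_3+h(\xi_1)$. Assume that $|h'|\le L$, where $L$ is
arbitrary. With $q=(u,p)$, this is \eqref{Ports} for $J=J_0$ and
$Q=\diag(M^{-1},1)$. Here
\[
 M^{-1}M^{-T}=\begin{pmatrix}1&-h'\\-h'&1+h'^2\end{pmatrix}.
\]
Choose
\[
 P_\pi=1,\qquad P_F=\Big(1+\frac{L}{\sqrt{1+L^2}}\Big)\diag(1,\;1+L^2).
\]
The matrix $P_F-M^{-1}M^{-T}$ has nonnegative diagonal entries whose product
is at least $L^2\ge h'^2$. Hence \eqref{Dominance} holds. One Helmholtz solve
per step thus gives unconditional stability for \emph{every} terrain with
slope at most $L$. For slopes up to $60^\circ$, one has
$P_F\approx\diag(1.87,\,7.46)$. Since $Q$ is invertible,
Corollary~\ref{cor:fast} applies with no slow part. The temporal error is
controlled by three time derivatives of the solution, with no further
dependence on the grid.

\subsection{The nonlinear Euler equations}\label{subsec:euler}
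Let $\bar p(x_3)$, $\bar\theta(x_3)$, and
$\bar\rho=A\bar p^{1/\chi}/\bar\theta$ describe a smooth state of rest, with
$\bar p'=-g\bar\rho$ and $\bar\theta'>0$. Extend $\bar\theta$ to an increasing
diffeomorphism from $\R$ onto $(0,\infty)$, and let $\zeta$ be its inverse.
This state only serves to define the variables, and the flow need not be close
to it. Set $\nu=(p/\bar p)^{1/\chi}$. The elastic and potential parts of the
available energy per unit mass \cite{Andrews} are
\begin{equation}\label{Pi}
 \Pi_1=\frac{\bar p}{\rho}\,\frac{\nu^\chi-1-\chi(\nu-1)}{\chi-1},\qquad
 \Pi_2=g\int_{\zeta(\theta)}^{x_3}
       \Big(1-\frac{\theta}{\bar\theta(z)}\Big)\,\mathrm dz .
\end{equation}
Both are nonnegative. We take their signed square roots,
\[
 \varphi=\sgn(p-\bar p)\sqrt{2\Pi_1},\qquad
 \eta=\sgn(\theta-\bar\theta)\sqrt{2\Pi_2}.
\]

\begin{proposition}\label{prop:thermo}
The functions $\varphi$ and $\eta$ are smooth in $(p,\theta,x_3)$, and
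\[
 c=\frac{p-\bar p}{\rho\varphi},\qquad
 \Gamma=\frac{(\nu-1)g\bar\rho}{\rho\varphi},\qquad
 N=\frac{g(\theta-\bar\theta)}{\bar\theta\,\eta}
\]
extend to smooth positive functions. For each $x_3$, the map
$(p,\theta)\mapsto\sqrt\rho\,(\varphi,\eta)$ is a diffeomorphism from
$(0,\infty)^2$ onto an open set. In these variables, \eqref{Euler} reads
\begin{equation}\label{EulerSym}
\begin{aligned}
 \Dt u&=-\rho^{-1}\nabla(\rho c\varphi)
        +(N\eta-\Gamma\varphi)\,\mathbf e_3-f\times u,\\
 \Dt\varphi&=-c\dv u+\Gamma u_3,\\
 \Dt\eta&=-Nu_3 .
\end{aligned}
\end{equation}
\end{proposition}
The verification is given in Appendix~\ref{app:thermo}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first bring \eqref{EulerSym} into the form \eqref{Ports}, and then choose
the reference medium.

Let $\sigma=\sqrt{\rho m}$, and define
\[
 q=(q_u,q_\varphi,q_\eta)=\sigma\,(u,\varphi,\eta)\in\R^5 .
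\]
Then $\frac12\int|q|^2\,\mathrm d\xi
=\int\rho\,(\frac12|u|^2+\Pi_1+\Pi_2)\,\mathrm dx$ is the available energy. By
Proposition~\ref{prop:thermo}, the physical states form an open set
$\mathcal U$ of pairs $(\xi,q)$. On this set, $u$, $p$, and $\theta$ are
smooth functions of $(\xi,q)$.

Equations \eqref{Euler} imply $\Dt\rho=-\rho\dv u$, that is,
$\partial_t\sigma^2+\dv_\xi(\sigma^2U)=0$. Hence, for any scalar $\psi$,
\[
 \sigma\,\Dt\psi=\partial_t(\sigma\psi)+\tfrac12\,U\cdot\nabla_\xi(\sigma\psi)
 +\tfrac12\dv_\xi(U\sigma\psi).
\]
Multiply \eqref{EulerSym} by $\sigma$, and use \eqref{Metric} together with
$\sigma/\rho=m/\sigma$. This gives
\begin{equation}\label{EulerSkew}
 q_t=-\begin{pmatrix}
   \frac m\sigma M^{-T}\nabla_\xi\big(\frac{\rho c}\sigma q_\varphi\big)\\[3pt]
   \frac{\rho c}\sigma\dv_\xi\big(\frac m\sigma M^{-1}q_u\big)\\[3pt] 0
  \end{pmatrix}
  -\tfrac12\Big(U\cdot\nabla_\xi q_j+\dv_\xi(Uq_j)\Big)_{j=1}^5+\Omega q .
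\end{equation}
Here $\Omega$ is the $5\times5$ matrix formed by the terms with $f$, $\Gamma$,
and $N$ in \eqref{EulerSym}. It is skew-symmetric. Let $Q=Q(\xi,q)$ be the
matrix that maps a vector $v=(v_u,v_\varphi,v_\eta)\in\R^5$ to the following
seven pairs:
\begin{align*}
 &\text{(sound)}&&\Big(\frac m\sigma M^{-1}v_u,\;
                       \frac{\rho c}\sigma v_\varphi\Big),\\
 &\text{(advection)}&&\big(\tfrac12Uv_j,\;v_j\big),\qquad j=1,\dots,5,\\
 &\text{(gravity and rotation)}&&\big(v,\;-\tfrac12\Omega v\big).
\end{align*}
Let $J$ act as $J_0$ on each of the first six pairs, and as
$(w_1,w_2)\mapsto(-w_2,w_1)$ on the last. The three groups contribute to
$Q^TJQq$ exactly the three terms in \eqref{EulerSkew}. For the last group, the
contribution is $\frac12\Omega q-\frac12\Omega^Tq=\Omega q$.

Multiply $Q$ by a smooth function of $(\xi,q)$ that has compact support in
$\mathcal U$ and equals one on the chosen compact range of states. Extend it
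by zero outside $\mathcal U$. The semi-discrete system is \eqref{Ports} with
this $Q$, evaluated at the nodes, and with the discrete $J_0$. The operator
$J$ is skew-adjoint.

The matrix $Q$ has $14$ block rows $Q^{(i)}$, two for each pair. Let $d_i>0$
bound the norm of $Q^{(i)}$ for all $(\xi,q)$. These numbers do not depend on
the grid. By the Cauchy--Schwarz inequality, at each node,
\[
 |Q^Tw|^2\le\Big(\sum_id_i|w_i|\Big)^2\le14\sum_id_i^2|w_i|^2 .
\]
Let $P$ multiply the $i$th block by the constant $28\,d_i^2$. Then
$QQ^T\le\frac12P$. Hence $C=\sqrt{1+\gamma}\,(P-QQ^T)^{1/2}$ acts pointwise,
and it is smooth and globally Lipschitz in $q$.

Now apply Definition~\ref{def:scheme}. Equation \eqref{Solve} splits into six
problems of the form \eqref{Helmholtz} and one pointwise problem, which proves
(a). Part (b) is Theorem~\ref{thm:stab}, and (c) is
Proposition~\ref{prop:steady}. On any grid $\Lambda$ is finite and the
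semi-discrete solution is smooth, so (d) follows from
Theorem~\ref{thm:error}.
\end{proof}

\begin{remark}
The state of rest is $q=0$. Part (b) therefore says that it is nonlinearly
stable under the scheme, uniformly in the time step, the grid, and the slope.
The linearization of the scheme there is the contraction of
Theorem~\ref{thm:stab}. The profile $\bar\theta$ enters the implicit operator
only through the bounds $d_i$.
\end{remark}

\begin{remark}\label{rem:linearized}
The method also applies to \eqref{Euler} linearized about any smooth, possibly
time-dependent, flow. Let $c^2=\chi p/\rho$, $\sigma$, and $U$ be taken from
that flow, and set $q=\sigma\,(\delta u,\;\delta p/(\rho c),\;\delta\theta)$.
Then $q$ satisfies \eqref{EulerSkew}, with a smooth matrix $\Omega$ that need
not be skew. Multiply $q$ by $e^{-\lambda t}$, where $\lambda$ is larger than
all eigenvalues of the symmetric part of $\Omega$. That symmetric part then
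becomes $-G^TG$ for a smooth matrix $G$, which is one more block row of $Q$,
with $J=-I$. The sound rows of $Q$ have a smooth right inverse. Hence
Theorem~\ref{thm:stab} and Corollary~\ref{cor:fast} apply, with $\Lambda=0$
and with the sound block as $J_f$.
\end{remark}

%
\section{Discussion and conclusions}
Constant-coefficient solves are compatible with unconditional energy stability
for compressible flow, whatever the slope, the stratification, or the wind.
Two choices achieve this. All variable coefficients are placed in pointwise
factors on either side of a fixed differential operator, and those factors are
completed so that the implicit system sees a uniform medium. For
time-independent linear media, Theorem~\ref{thm:barrier} shows that additional
time levels cannot improve on the undamped scheme.

The scope of these results is limited in four ways.
\begin{enumerate}[(a)]
\item Stability over steep terrain has a price in accuracy. By
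\eqref{Barrier}, the worst error constant of every stable method \eqref{LMM}
grows at least linearly with the contrast $\mu_+/\mu_-$.
\item The nonlinear energy bound is independent of the grid, but the nonlinear
error bound depends on it through $\Lambda$. Also,
Remark~\ref{rem:linearized} concerns the scheme applied to the linearized
equations. It does not cover the linearization of the nonlinear scheme about a
state $q\ne0$.
\item We do not prove that $q^n$ remains in the chosen range of states, and
mass is not conserved exactly.
\item The results concern new schemes, and do not certify those now in use.
The factorization in \S\ref{subsec:euler} was chosen for simplicity. It has
$34$ auxiliary values per node and a generous $P$, and we have not tested its
efficiency numerically.
\end{enumerate}

\appendix
\section{Verification of Proposition~\ref{prop:thermo}}\label{app:thermo}
\emph{Smoothness.} The function $\nu^\chi-1-\chi(\nu-1)$ has a double zero at
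$\nu=1$ and a positive second derivative. By Taylor's formula it equals
$(\nu-1)^2$ times a smooth positive function. Thus $\varphi$ is $\nu-1$ times
a smooth positive function, and so is $p-\bar p$. This gives the claims for
$\varphi$, $c$, and $\Gamma$.

Likewise, $\Pi_2$ has a double zero at $x_3=\zeta(\theta)$, and
$\partial_3^2\Pi_2=g\theta\bar\theta'/\bar\theta^2>0$. Hence $\eta$ is
$\zeta(\theta)-x_3$ times a smooth positive function, and so is
$\theta-\bar\theta$. This gives the claims for $\eta$ and $N$.

\smallskip\noindent
\emph{Invertibility.} Fix $x_3$. By \eqref{Pi}, $\sqrt\rho\,\varphi$ depends
only on $p$, and its derivative is positive. For fixed $p$, $\sqrt\rho\,\eta$
is a positive multiple of $\eta/\sqrt\theta$, and
\[
 \partial_\theta\big(\Pi_2/\theta\big)=g\,\big(\zeta(\theta)-x_3\big)/\theta^2 .
\]
The right-hand side has the sign of $\eta$. So $\eta/\sqrt\theta$ has a
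positive $\theta$-derivative wherever $\eta\ne0$. At $\eta=0$ the same follows
from the factorization above. The map is therefore triangular with positive
diagonal derivatives, and hence a diffeomorphism onto its image.

\smallskip\noindent
\emph{The equations.} Since $\nu\bar\rho=\rho\theta/\bar\theta$,
\[
 -\nabla p-\rho g\,\mathbf e_3
 =-\nabla(p-\bar p)-(\nu-1)g\bar\rho\,\mathbf e_3
  +\rho g\,\frac{\theta-\bar\theta}{\bar\theta}\,\mathbf e_3 .
\]
This is the first equation in \eqref{EulerSym}. Next, regard
\[
 \Psi=\rho\Pi_1=\frac{p}{\chi-1}+\bar p-\frac{\chi\nu\bar p}{\chi-1}
\]
as a function of $p$ and $\bar p$. Its derivatives satisfy
$p\,\Psi_p=(p-\nu\bar p)/(\chi-1)$ and $\Psi_{\bar p}=1-\nu$. Using
$\Dt\rho=-\rho\dv u$ and $\Dt\bar p=-g\bar\rho u_3$, we obtain
\[
 \rho\varphi\,\Dt\varphi=\Dt\Psi+\Psi\dv u
 =-(p-\bar p)\dv u+(\nu-1)g\bar\rho\,u_3 .
\]
Since $\Dt\theta=0$, we also have
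\[
 \eta\,\Dt\eta=u_3\,\partial_3\Pi_2
 =-g\,\frac{\theta-\bar\theta}{\bar\theta}\,u_3 .
\]
Division gives the last two equations in \eqref{EulerSym} wherever
$\varphi\eta\ne0$. By the chain rule, $\Dt\varphi$ and $\Dt\eta$ are linear
combinations of $\dv u$ and $u_3$, with coefficients that are smooth functions
of $(p,\theta,x_3)$. We have identified these coefficients on a dense set of
states, so the equations hold everywhere.\qed

\end{document}
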